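\documentclass{amsart}
\usepackage{amssymb}

\title{Crystal Graphs and Lusztig's Involutions in the Alcove Path Model for Kac--Moody Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\g{\mathfrak{g}}
\def\hr{\widehat{r}}
\def\half{\tfrac12}
\newcommand{\pr}[2]{\langle #1,#2^\vee\rangle}

\begin{document}

\begin{abstract}
The alcove path model of Lenart and Postnikov attaches a colored graph to every $\lambda$-chain of a symmetrizable Kac--Moody algebra. For finite root systems, Lenart proved that this graph is the crystal of highest weight $\lambda$, and realized Lusztig's involution on it. For infinite root systems, the graph had been identified for the lexicographic chain. We prove the following: (1) every $\lambda$-chain of every symmetrizable Kac--Moody algebra gives the crystal of highest weight $\lambda$; (2) the Lusztig involution of every Levi subalgebra of finite type is realized, on every $\lambda$-chain, by local moves and a reversal; (3) branching to such a subalgebra is realized by a type-independent rectification algorithm, which extends the Yang--Baxter moves to an analog of skew tableaux.
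\end{abstract}

\maketitle

\section{Introduction}

Lenart and Postnikov introduced the {\em alcove path model} for semisimple Lie algebras in \cite{LP}, and for symmetrizable Kac--Moody algebras in \cite{LP1}. Its input is a {\em $\lambda$-chain} $\Gamma$, which is a sequence of positive roots subject to interlacing conditions. Its output is the set $\A(\Gamma)$ of {\em admissible subsets}, with root operators acting on it. They proved that $\A(\Gamma)$ always has the character of the irreducible module of highest weight $\lambda$. They also proved that it is the crystal graph $\B(\lambda)$ of this module when $\Gamma$ is the lexicographic chain.

For finite root systems, Lenart \cite{Le} showed by means of {\em Yang--Baxter moves} that $\A(\Gamma)\cong\B(\lambda)$ for all $\Gamma$. He then used these moves to realize Lusztig's involution, on the chains in which all first occurrences of roots precede all second ones. Both arguments rest on the braid relations of the affine Weyl group. If the root system is infinite, there are no alcoves, and a $\lambda$-chain is in general an infinite ordered set, which may have dense parts. To our knowledge, the identification of $\A(\Gamma)$ for general $\Gamma$ has remained open since \cite{LP1}.

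Let $\g$ be any symmetrizable Kac--Moody algebra, and $\Gamma$ any $\lambda$-chain. We obtain:
\begin{enumerate}
\item an isomorphism $\A(\Gamma)\cong\B(\lambda)$ (Theorem \ref{main}); in the terminology of \cite{LP1}, all the semiperfect crystals $\A(\Gamma)$ are perfect;
\item a combinatorial realization on $\A(\Gamma)$, which makes no use of root operators, of the Lusztig involution $\eta_K$ of every Levi subalgebra $\g_K$ of finite type (Theorem \ref{invol}); the case $\g_K=\g$ is the one treated in \cite{Le};
\item a rectification algorithm (Theorem \ref{rect}), which underlies (1) and (2), and which decomposes Levi restrictions and, in finite type, tensor products.
\end{enumerate}

The idea is to allow simple reflections, called {\em turns}, as entries of a chain. An admissible subset goes up in Bruhat order at its folding positions, and must go down at every turn. We call the resulting sequences {\em routes}; they play the role of skew shapes. They are introduced in Section \ref{model}, after the background in Section \ref{prelim}. In Section \ref{moves} we remove the turns by local moves. In Section \ref{cryst} we show that restricting an admissible subset to a Levi subalgebra produces a route. Rectification requires the route to come from walks in real hyperplane arrangements. This can fail for a $\lambda$-chain (Example \ref{nongeom}), but it holds after restriction to finite type or to rank two, and rank two is enough to recognize a crystal. Section \ref{lusztig} is devoted to the involutions. Section \ref{appl} treats Demazure crystals, the $K$-theoretic Chevalley formula, and products.

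Let us compare these results with earlier work. The Kac--Moody results of Lenart and Shimozono \cite{LS} are derived from LS paths, and concern the lexicographic chain. The Yang--Baxter moves were extended to the quantum alcove model in \cite{LL,KLN}, where the underlying root system is still finite. The gallery models of \cite{GL,Wa}, including the Levi branching rule in \cite{Wa}, also belong to finite type. The counterpart of (1) in the path model is Littelmann's isomorphism theorem \cite{Li}. It does not apply to $\A(\Gamma)$, because the two models have different root operators \cite{LP1}, and because the chain in Example \ref{nongeom} is not traced by any path. A jeu de taquin for Littelmann paths was given by van Leeuwen \cite{vL}.

The involutions $\eta_K$ generate the action of the cactus group on a crystal \cite{HKRW}. In type $A$ they are computed by {\em reversal} of skew tableaux \cite{Ha,BSS}: one rectifies, evacuates, and undoes the rectification. We follow this scheme. Type $C$ is studied in \cite{ATT}, and compatibility with virtualization of paths in \cite{To}. For proper Levi subalgebras, our realization appears to be new already when $\g$ is finite-dimensional.

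One feature of the finite case is recovered only in part. For the chains that we call geometric, the isomorphism in (1) is computed by Yang--Baxter moves. For the others we prove that it exists and is unique, but we do not express it by local moves. The realization in (2) has no such restriction.

\section{Preliminaries}\label{prelim}

\subsection{Root systems}
Let $\g$ have simple roots $\alpha_1,\ldots,\alpha_r$, real roots $\Phi=\Phi^+\sqcup-\Phi^+$, Weyl group $W$, and weight lattice $\Lambda\subset V:=\mathfrak h_\R^*$. We write $|\beta|$ for the positive root among $\pm\beta$. For $k\in\Z$, the map $s_{\beta,k}(x):=s_\beta(x)+k\beta$ is the reflection in $H_{\beta,k}:=\{x\in V\mid\pr x\beta=k\}$. It belongs to $\widehat W:=W\ltimes\Lambda$. A subset $K\subseteq\{1,\ldots,r\}$ determines $\Phi_K$, $W_K$, and $\g_K$; it has {\em finite type} if $W_K$ is finite. All our constructions apply to $\Phi_K$, with the same $V$ and $\Lambda$.

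A Bruhat cover $v\lessdot vs_\beta$ is labeled by $\beta\in\Phi^+$. We use the lifting property \cite[Proposition 2.2.7]{BB} in the following form, together with its right-handed version:
\begin{equation}\label{lift}
v\lessdot v',\quad v<s_pv,\quad s_pv'<v'\qquad\Longrightarrow\qquad v'=s_pv .
\end{equation}

A {\em dihedral subsystem} is a subset $\Psi\subseteq\Phi$ which spans a plane and is stable under its own reflections. Its positive roots have two {\em angular orders}, opposite to each other.

\begin{lemma}\cite{Dy1,Dy2}\label{dyer}
Suppose that there is a saturated chain from $u$ to $w$ with labels in a dihedral subsystem $\Psi$. Then, for each angular order, exactly one such chain has strictly increasing labels.
\end{lemma}

\begin{proof}
The reflections of $\Psi$ generate a dihedral group $W_\Psi$, whose reflection orders are the angular orders. By \cite[Theorem 1.4]{Dy1}, the graph on $uW_\Psi$ with edges $v\to vs_\beta$, for $\beta\in\Psi$ and $v<vs_\beta$, is isomorphic, with its labels, to the Bruhat graph of $W_\Psi$. By hypothesis, the chains in question are the longest paths from $u$ to $w$ in this graph. So they correspond to the maximal chains of a Bruhat interval in $W_\Psi$. Exactly one of these is increasing \cite[Proposition 4.3]{Dy2}.
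\end{proof}

\subsection{Galleries}
Let $R\subseteq\Phi^+$ be finite. The hyperplanes $H_{\beta,k}$ with $\beta\in R$ cut $V$ into open {\em $R$-chambers}. We identify a chamber $C$ with its coordinates $C(\beta)\in\Z+\half$, $\beta\in R$, defined by $|\pr x\beta-C(\beta)|<\half$ for $x\in C$. The chamber with all coordinates $-\half$ is denoted by $C_\circ$. An {\em $R$-gallery} is a sequence of $R$-chambers in which every step raises one coordinate by $1$ and fixes the others. We record it by the corresponding sequence of roots. If $C\le D$ coordinatewise, a generic line segment gives an $R$-gallery from $C$ to $D$. The following lemma is classical \cite{De,Sa}.

\begin{lemma}\label{connect}
Two $R$-galleries from $C$ to $D$ are related by successive reversals of segments, each of which lists $\Psi\cap R$ in angular order, for some dihedral subsystem $\Psi$.
\end{lemma}

\begin{proof}
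Consider the finitely many flats $F$ of codimension two cut out by the hyperplanes separating $C$ from $D$. For generic $y\in D$, the affine spans of $F\cup\{y\}$ are distinct hyperplanes. If $x\in C$ lies on none of them, the segment $[x,y]$ gives a gallery $G(x)$. Move $x$ inside $C$, crossing these spans one at a time. Then $G(x)$ changes only when $[x,y]$ sweeps through some $F$, and the change reverses the angular order in which the hyperplanes containing $F$ are met. This reversal has the required form, with $\Psi=\{\beta\mid F\subset H_{\beta,k}\text{ for some }k\}$. Thus all $G(x)$ are related.

Given any gallery $C,C',\ldots,D$, choose $x$ near an interior point of the common facet of $C$ and $C'$. Then $G(x)$ also begins with $C,C'$, and we conclude by induction on the length.
\end{proof}

\subsection{Crystal graphs and Lusztig's involutions}
A {\em colored graph} is a set with partial injections $F_1,\ldots,F_r$, whose inverses are denoted by $E_p$. Let $\varphi_p(b)$ and $\varepsilon_p(b)$ be the numbers of times that $F_p$ and $E_p$ can be applied to $b$. A {\em $K$-component} is a connected component for the colors in $K$. The graph is {\em $K$-normal} if each $K$-component is isomorphic to a highest weight crystal $\B_K(\nu)$ of $\g_K$. The crystal $\B(\lambda)$ is $K$-normal for all $K$; see \cite{Ka2}.

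Let $K$ have finite type, let $w_\circ$ be the longest element of $W_K$, and put $\alpha_{p^*}:=-w_\circ\alpha_p$. {\em Lusztig's involution} $\eta_K$ is the unique bijection which preserves each $K$-component of $\B(\lambda)$ and satisfies
\begin{equation}\label{eta}
\eta_KF_p=E_{p^*}\eta_K\qquad(p\in K);
\end{equation}
see \cite[Proposition 21.1.2]{Lu} and \cite[Section 2]{Le}. Here and below, an equality of partial maps includes the equality of their domains.

The next lemma is the reduction to rank two of \cite[Proposition 2.4.4]{KMN}, in the form that we need.

\begin{lemma}\label{glue}
Let $X$ and $X'$ be colored graphs with weight functions $\mu$, such that $\mu(F_pb)=\mu(b)-\alpha_p$ and $\varphi_p(b)-\varepsilon_p(b)=\pr{\mu(b)}{\alpha_p}$. Assume that each is generated by the $F_p$ from one element of weight $\lambda$, and is $K$-normal for $|K|\le2$. Then there is a unique isomorphism $X\to X'$, and it preserves weights.
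\end{lemma}

\begin{proof}
Call the height of $\lambda-\mu(b)$ the depth of $b$. We construct inductively a weight-preserving bijection $Y$ between the elements of depth at most $d$, commuting with all $E_p$. Such a map preserves $\varepsilon_p$, and hence $\varphi_p$. For $b=F_pb_1$ of depth $d+1$, put $Y(b):=F_pY(b_1)$.

Suppose that also $b=F_qb_2$, and let $b_0$ be the highest element in the $\{p,q\}$-component of $b$. Then $Y(b_0)$ is highest in its component, with the same $\varphi_p$ and $\varphi_q$. So the two components are isomorphic. The isomorphism agrees with $Y$ on $b_1$ and $b_2$, since these are obtained from $b_0$ by lowering operators. Hence $F_pY(b_1)=F_qY(b_2)$, and $Y(b)$ is well defined. Exchanging $X$ and $X'$ gives the inverse map, and completes the induction. Uniqueness holds because the generator is the only element on which no $E_p$ is defined.
\end{proof}

\section{The Alcove Path Model}\label{model}

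We present the model of \cite{LP1} with turns included from the start.

\subsection{Routes and $\lambda$-chains}
A {\em route} is a sequence $\Gamma=\{z_i\}_{i\in I}$, indexed by a totally ordered set, whose entries are positive roots or simple reflections. The latter are called {\em turns}. Each root and each turn may occur only finitely often. A {\em cut} is an initial segment of $I$. We write $i^-$ and $i^+$ for the cuts just before and just after $i$.

The group $\widehat W$ acts on the odd functions $a:\Phi\to\R$ by
\[(wa)(\alpha):=a(w^{-1}\alpha),\qquad(a+\nu)(\alpha):=a(\alpha)+\pr\nu\alpha .\]
Let $o$ be the odd function equal to $-\half$ on $\Phi^+$. The {\em position} $a_c$ at a cut $c$ is the odd function obtained from $o$ by reading the entries in $c$: a root $\beta$ raises the value at $\beta$ by $1$, and a turn $s_j$ replaces $a$ by $s_ja$. If $z_i=\beta$ is a root, we set $k_i:=a_{i^-}(\beta)+\half$ and $\hr_i:=s_{\beta,k_i}$.

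\begin{definition}
A route is {\em balanced} if its final position is $o+\lambda$ for some $\lambda\in\Lambda$, and if every root entry satisfies
\begin{equation}\label{bal}
\hr_i\,a_{i^-}=a_{i^+} .
\end{equation}
If, in addition, it has no turns, it is a {\em $\lambda$-chain}. A balanced route is {\em geometric} if the restriction of each position to each finite $R\subseteq\Phi^+$ is an $R$-chamber.
\end{definition}

In a $\lambda$-chain, each $\alpha\in\Phi^+$ occurs $\pr\lambda\alpha$ times. With the notation $N_i(\alpha)=a_{i^-}(\alpha)+\half$ of \cite{LP1}, condition (\ref{bal}) reads $N_i(s_\beta\alpha)=N_i(\alpha)-\pr\beta\alpha N_i(\beta)$ for $\alpha\ne\pm\beta$. This is \cite[Lemma 4.3]{LP1}, so our definition includes all the $\lambda$-chains of that paper.

Write $\beta^\vee=\sum n_p\alpha_p^\vee$. The {\em lexicographic chain} $\Gamma_\lambda^*$ of \cite[Proposition 4.2]{LP1} orders the pairs $(\beta,k)$, with $0\le k<\pr\lambda\beta$, lexicographically by the vectors $(k,n_1,\ldots,n_r)/\pr\lambda\beta$. It is geometric. Indeed, its entries in a finite set $R$ form the gallery of the segment $[x,x+\lambda]$, where $\pr x{\alpha_p}=-\epsilon^p$ and $\epsilon>0$ is small.

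\begin{example}\label{nongeom}
Take type $A_3^{(1)}$, with simple roots $\alpha_0,\ldots,\alpha_3$ and null root $\delta$. Let $\lambda$ be the fundamental weight $\omega_0$, and form $\Gamma_\lambda^*$ with $\alpha_2$ as the first simple root. The entries with $k=0$ and $n_2=n_0$ form an interval. It consists of the two mutually orthogonal families $n\delta\pm\alpha_1$ and $n\delta\pm\alpha_3$, for $n\ge1$. Move the first family before the second, keeping the order within each. By orthogonality, the result is again a $\lambda$-chain, also in the sense of \cite{LP1}. Between the two families we have $a(\delta\pm\alpha_1)=\half$ and $a(\delta\pm\alpha_3)=-\half$. No point of $V$ has these signs, since the two pairs of coroots have the same sum. So this chain is not geometric. The same obstruction appears for biclosed sets in \cite{BS}.
\end{example}

The following result is akin to the weak separability of biclosed sets in Coxeter groups of rank three \cite{B+}.

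\begin{proposition}\label{ranktwo}
If $\Phi$ is finite or has rank two, then every $\lambda$-chain is geometric.
\end{proposition}

\begin{proof}
If $\Phi$ is finite, then so is the chain. The position $o$ is an alcove, and hence so are all the others, by (\ref{bal}).

Let $\Phi$ be infinite of rank two. We may replace $V$ by the plane dual to the span of the coroots. A position $a$ determines open strips $S_\alpha=S_{-\alpha}=\{x\mid |\pr x\alpha-a(\alpha)|<\half\}$. By Helly's theorem, it suffices to show that any three of them meet. Suppose that, at some cut, the strips of three distinct positive roots $\alpha,\beta,\gamma$ do not meet. Name them so that $\beta^\vee=\xi\alpha^\vee+\zeta\gamma^\vee$ with $\xi,\zeta>0$. We claim that
\begin{equation}\label{miss}
H_{\beta,k_i}\cap S_\alpha\cap S_\gamma=\emptyset\quad\text{for some entry $z_i=\beta$},
\end{equation}
where the strips are now taken at $i^-$ or, equivalently, at $i^+$. Indeed, one of the inequalities
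\[
a(\beta)-\half\ge\xi(a(\alpha)+\half)+\zeta(a(\gamma)+\half),\qquad
a(\beta)+\half\le\xi(a(\alpha)-\half)+\zeta(a(\gamma)-\half)
\]
holds. In the first case the right side is nonnegative, so $\beta$ occurs before the cut, and we take its last such occurrence. In the second case the right side is less than $\pr\lambda\beta$, so $\beta$ occurs after the cut, and we take its next occurrence. In both cases the left side equals $k_i$. The inequality persists at $i$, because $a(\alpha)$ and $a(\gamma)$ weakly increase along the chain. This proves (\ref{miss}).

Write $\Phi=\{\pm\gamma_n\mid n\in\Z\}$, where $\gamma_0=-\alpha_2$, $\gamma_1=\alpha_1$, and $s_{\gamma_j}\gamma_n=-\gamma_{2j-n}$. The $\gamma_n$ are in angular order, and $\gamma_n>0$ exactly when $n\ge1$. Put $S_n:=S_{\gamma_n}$. At an entry $z_i=|\gamma_j|$, the reflection $\hr_i$ fixes the line $H=H_{z_i,k_i}$ pointwise, and it exchanges $S_{j+d}$ and $S_{j-d}$ by (\ref{bal}). Hence $H\cap S_{j+d}=H\cap S_{j-d}$ for $d\ge1$.

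By (\ref{miss}), there are such an entry and integers $1\le d\le e$ with $H\cap S_{j\pm d}\cap S_{j\pm e}=\emptyset$, for all choices of signs. Choose them with $d+e$ minimal. We have $d<e$, since $H$ meets every strip not parallel to it. Let $\sigma=1$ if $j\ge1$, and $\sigma=-1$ otherwise. The convex set $S_{j+\sigma d}\cap S_{j+\sigma e}$ lies on one side of $H$, so it misses the strip $S_j$ at one of the cuts $i^\pm$. The roots $\gamma_j,\gamma_{j+\sigma d},\gamma_{j+\sigma e}$ have the same sign, and the second lies between the other two. Applying (\ref{miss}) to them, we get the same situation at an entry $|\gamma_{j+\sigma d}|$, with the integers $d$ and $e-d$. This contradicts minimality.
\end{proof}

\subsection{Admissible subsets}
Let $J$ be a finite set of indices of root entries of a route; we call these entries {\em folded}. The {\em direction} $v_c\in W$ at a cut $c$ is the ordered product of the turns in $c$ and of the reflections $s_{z_i}$ with $i\in J\cap c$. The directions determine $J$. The final one is denoted by $w(J)$.

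\begin{definition}
The subset $J$ is {\em admissible} if the length of the direction goes up by $1$ at each folded entry, and down by $1$ at each turn. The set of admissible subsets is $\A(\Gamma)$. If $\Gamma$ is a $\lambda$-chain, the {\em weight} of $J=\{j_1<\cdots<j_s\}$ is $\mu(J):=\hr_{j_1}\cdots\hr_{j_s}(\lambda)$.
\end{definition}

For $\lambda$-chains this is the definition in \cite{LP1}. Note that all directions of $J$ have length at most $|J|$. Also, if $\A(\Gamma)\neq\emptyset$, then every string of consecutive turns is a reduced word.

\subsection{Root operators}
Fix $J\in\A(\Gamma)$ and a color $p$. The {\em sign} of a cut $c$ is the sign of the root $v_c^{-1}\alpha_p$; thus it is $+$ exactly when $v_c<s_pv_c$. A root entry $z_i$ is a {\em $p$-wall} if $v_{i^-}(z_i)=\pm\alpha_p$. There are finitely many $p$-walls. At a folded $p$-wall the sign changes from $+$ to $-$. It makes this change nowhere else. For the other folded entries this is (\ref{lift}), and for a turn it holds because $vs_j<v$ and $s_pvs_j<vs_j$ imply $s_pv<v$.

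The $p$-walls divide the cuts into {\em stretches}. Each stretch either has constant sign, or changes sign once, from $-$ to $+$. The parts of constant sign in the stretches are called {\em runs}. The {\em $p$-signature} of $J$ is the word consisting of an extra $-$, followed by the signs of the runs. Successively cancel adjacent pairs $-+$, until a word $+\cdots+-\cdots-$ remains. The extra $-$ cancels with the first run.

We define $F_p(J)$ by multiplying the directions in the run of the last remaining $+$ on the left by $s_p$. We define $E_p(J)$ in the same way, using the first remaining $-$. If there is no such sign, the operator is undefined.

The run used by $F_p$ is preceded by a run of sign $+$, so it begins at an unfolded $p$-wall $k$. Either it is the last run, or it is followed by a run of sign $-$ and ends at a folded $p$-wall $m$. Thus $F_p$ adds $k$ to $J$, and removes $m$ if it exists. All lengths in the run go up by $1$, so $F_p(J)$ is admissible. The same reasoning applies to $E_p$, and gives $|E_p(J)|\le|J|$. The division into runs is unchanged, so $E_p$ and $F_p$ are mutually inverse. Hence $\A(\Gamma)$ is a colored graph, and $\varphi_p$, $\varepsilon_p$ count the remaining signs $+$, $-$.

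\begin{proposition}[cf.\ \cite{LP1}]\label{basic}
For a $\lambda$-chain, these are the root operators of \cite{LP1,Le}. We have $\mu(F_pJ)=\mu(J)-\alpha_p$ and $\varphi_p(J)-\varepsilon_p(J)=\pr{\mu(J)}{\alpha_p}$. The element $w(E_p^{\varepsilon_p(J)}J)$ is the smaller of $w(J)$ and $s_pw(J)$. The graph $\A(\Gamma)$ is generated from $\emptyset$ by the $F_p$.
\end{proposition}

\begin{proof}
Let $g_c$ be the ordered product of the $\hr_i$ with $i\in J\cap c$. The {\em level} $l_i$ of a $p$-wall is defined by $g_{i^-}(H_{z_i,k_i})=H_{\alpha_p,l_i}$. Give the start of the chain the level $-1$, and its end the level $\pr{\mu(J)}{\alpha_p}$. By (\ref{bal}), the number $(g_ca_c)(\alpha_p)$ is constant on each stretch. If the stretch begins at level $l$ with sign $\sigma$, and ends at level $l'$ with sign $\sigma'$, this number equals both $l+\sigma/2$ and $l'-\sigma'/2$. So $l'-l$ is the sum of the signs of the runs in the stretch, and the levels are partial sums of the signature. This gives the formula for $\varphi_p-\varepsilon_p$.

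It also shows that $F_p$ is defined exactly when the maximal level $M$ is positive. In that case $m$ is the first $p$-wall of level $M$, or else the end of the chain, and $k$ is the preceding $p$-wall, whose level is $M-1$. This is the definition in \cite{LP1,Le}. The weight is transformed by $s_{\alpha_p,M-1}s_{\alpha_p,M}$, which is the translation by $-\alpha_p$; here $s_{\alpha_p,M}$ fixes $\mu(J)$ if $m$ is the end.

Finally, the operators of color $p$ keep $w(J)$ in $\{w(J),s_pw(J)\}$, and $E_p$ is defined whenever the last run has sign $-$. This gives the third assertion. The fourth follows by induction on $\ell(w(J))$.
\end{proof}

We will use the following result, proved by comparison with LS paths.

\begin{theorem}\cite[Section 9]{LP1}\label{lex}
The colored graph $\A(\Gamma_\lambda^*)$ is isomorphic to $\B(\lambda)$.
\end{theorem}

\section{Yang--Baxter Moves and Rectification}\label{moves}

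\subsection{The moves}
Fix an integer $L\ge0$, and let
\[R_L:=\{\,|v^{-1}\alpha_p|\ :\ \ell(v)\le L,\ 1\le p\le r\,\}.\]
This finite set contains the simple roots. By the strong exchange property, it contains the labels of all covers between elements of length at most $L$. So, if $|J|\le L$, it contains all folded entries and all $p$-walls of $J$. We consider the following moves on routes; (M2)--(M4) act on consecutive entries.
\begin{enumerate}
\item[(M1)] {\em Deletion or insertion} of any set of root entries lying outside $R_L$.
\item[(M2)] {\em Yang--Baxter move:} reverse a segment which lists $\Psi\cap R$ in angular order, where $\Psi$ is a dihedral subsystem and $R\supseteq R_L$ is finite.
\item[(M3)] {\em Slide:} $(\beta,s_j)\leftrightarrow(s_j,s_j\beta)$, for $\beta\ne\alpha_j$.
\item[(M4)] {\em Contraction:} replace $(\alpha_j,s_j,\alpha_j)$ by $(\alpha_j)$ or by $(s_j)$.
\item[(M5)] {\em End move:} append $(\alpha_j,s_j)$ to the route, or remove such a final segment.
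\end{enumerate}
For finite root systems, (M2) is the move of \cite{Le}. The two outcomes of (M4) resemble the quadratic relation used to straighten alcove walks in \cite{Ra}.

Given a move $\Gamma\to\Gamma'$, we say that $J\in\A(\Gamma)$ and $J'\in\A(\Gamma')$ {\em match} if their directions agree at all cuts outside the changed segment, its two ends included. For (M1) this is to mean $J=J'$, and for (M5) agreement on the shorter route.

\begin{proposition}\label{match}
A subset on either side of a move matches at most one on the other side. If $|J|\le L$, then $J$ has a match $J'$; in the case of {\rm(M4)}, this is true for exactly one of the two outcomes. We have $|J'|\le|J|$, except when {\rm(M5)} appends, in which case $|J'|\le|J|+1$. A contraction with outcome $(\alpha_j)$ gives $|J'|=|J|-1$.
\end{proposition}

\begin{proof}
The case (M1) is clear, and (M2) follows from Lemma \ref{dyer}. In (M5), the new entry $\alpha_j$ must be folded exactly when $w(J)<w(J)s_j$.

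In (M3), let $v$ be the direction before the segment. If the root is not folded, both sides require $vs_j<v$. If it is folded, they require
\[v\lessdot vs_\beta\gtrdot vs_\beta s_j\qquad\text{and}\qquad v\gtrdot vs_j\lessdot vs_\beta s_j ,\]
respectively. These are equivalent by the right-handed form of (\ref{lift}), since $\beta\ne\alpha_j$.

For (M4), let $v<vs_j$. All possibilities on both sides are listed below, with the folded entries underlined.
\[
\begin{array}{c|cccc}
\text{end directions}&v,\ v&v,\ vs_j&vs_j,\ vs_j&vs_j,\ v\\ \hline
\text{before}&(\underline{\alpha_j},s_j,\alpha_j)&(\underline{\alpha_j},s_j,\underline{\alpha_j})&(\alpha_j,s_j,\underline{\alpha_j})&(\alpha_j,s_j,\alpha_j)\\
\text{after}&(\alpha_j)&(\underline{\alpha_j})&(\alpha_j)&(s_j)
\end{array}
\]
The assertions about $|J'|$ follow from these descriptions.
\end{proof}

\subsection{The moves and root operators}

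\begin{theorem}\label{comm}
Let $J$ and $J'$ match under a move, with $|J|\le L$. Then they have the same $\varepsilon_p$ and $\varphi_p$. Whenever they are defined, $F_p(J)$ and $F_p(J')$ match under the same move, and so do $E_p(J)$ and $E_p(J')$.
\end{theorem}

\begin{proof}
Move (M1) does not change the signature. Appending $(\alpha_j,s_j)$ prolongs the last run if $w(J)\alpha_j\ne\pm\alpha_p$, and otherwise adds two runs $-+$, which cancel. This settles (M5).

For the other moves, let $\sigma$ and $\sigma'$ be the signs at the two ends of the segment. Its {\em local signature} lists the signs of the runs which meet it, ends included. We claim that either both local signatures have one letter, or both have the form
\begin{equation}\label{thin}
\sigma\,(-+)^n\,\sigma',
\end{equation}
with possibly different $n\ge0$. This implies the theorem. Indeed, the inner pairs cancel. The other runs of $J$ and $J'$ correspond to each other, with the same signs and the same cuts outside the segment. So the operators act on corresponding runs.

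The claim is clear if neither segment contains a $p$-wall. In (M3), the root is a $p$-wall on one side exactly when it is on the other. In that case the turn does not change the sign, because $\beta\ne\alpha_j$, and both local signatures are $\sigma\sigma'$. In (M4), if a $p$-wall is present, the table gives $\sigma-+\,\sigma'$ before the move and $\sigma\sigma'$ after it.

Consider (M2). Let $(\beta_1,\ldots,\beta_q)$ be either of the two segments, with directions $v_0,\ldots,v_q$, and put $\delta_j:=v_j^{-1}\alpha_p$. If $\delta_0\notin\Psi$, then no $\delta_j$ is in $\Psi$, and neither segment has $p$-walls. Otherwise each $\delta_j$ is in $\Psi\cap\pm R_L$, so it equals some $\pm\beta_n$. Call the cut $j$ {\em high} if $\delta_j=\beta_n$ with $n\le j$, or $\delta_j=-\beta_n$ with $n>j$.

Orient the plane of $\Psi$ so that $\det(\beta_m,\beta_n)>0$ for $m<n$. If $\beta_j$ is not a $p$-wall, then the cut $j-1$ is high exactly when $\det(\delta_{j-1},\beta_j)>0$, and the cut $j$ is high exactly when $\det(\delta_j,\beta_j)>0$. These determinants are equal, since $\delta_j-\delta_{j-1}\in\R\beta_j$. So being high can change only at $p$-walls. At the cut $0$, and just before a $p$-wall, being high is equivalent to having sign $-$. At the cut $q$, and just after a $p$-wall, it is equivalent to having sign $+$.

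Hence the sign is constant before the first $p$-wall of the segment, and after the last one. It changes between any two consecutive $p$-walls, and it changes between $0$ and $q$ if there are none. Every such change is from $-$ to $+$. This gives (\ref{thin}).
\end{proof}

In particular, the last three paragraphs replace the case analysis in \cite[Section 4]{Le}, and they also cover infinite dihedral subsystems.

\subsection{Rectification}

\begin{theorem}\label{rect}
Let $\Gamma$ be a geometric route, let $J\in\A(\Gamma)$, and let $L>|J|$.
\begin{enumerate}
\item A finite sequence of moves takes $J$, through matching subsets of size at most $L$, to an admissible subset of $\Gamma_\nu^*$, for some dominant weight $\nu$.
\item The connected component of $J$ is isomorphic to $\B(\nu)$. If $\Gamma$ has fewer than $L$ entries, the same sequence of routes applies to the whole component, and gives an isomorphism onto $\A(\Gamma_\nu^*)$.
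\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $N$ be the number of turns, and put $R:=R_{L+N}$ and $R':=R_{L+2N}$. If $\ell(t)\le N$, then $t^{-1}R_L\subseteq\pm R$ and $tR\subseteq\pm R'$. Delete the roots outside $R'$, leaving a finite route $(z_1,\ldots,z_n)$. Let $a_m$ be the position of $\Gamma$ at a cut containing $z_1,\ldots,z_m$ but not $z_{m+1}$. Its values on $\pm R'$ do not depend on the choice of the cut.

For $m=n,n-1,\ldots,0$, we bring the route to the form
\begin{equation}\label{stage}
(z_1,\ldots,z_m,\,\Theta,\,G).
\end{equation}
Here $\Theta$ is a string of turns, with product $t$, and $G$ is an $R$-gallery from a chamber $C$ to $C_\circ$. We require that $C=(ga_m)|_R$ for some $g\in\widehat W$ with linear part $t^{-1}$. Neither the number of turns nor the size of the subset will increase from one stage to the next. In particular $\ell(t)\le N$. For $m=n$ we take $\Theta$ and $G$ empty, and $g$ a translation.

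Let us pass from $m$ to $m-1$. If $z_m=s_j$, we include it in $\Theta$ and replace $g$ by $gs_j$. So let $z_m=\beta$ be a root, with affine reflection $\hr$, and put $\gamma:=t^{-1}\beta$. Since $\Gamma$ is geometric, $C':=(ga_{m-1})|_R$ is an $R$-chamber. It can differ from $C$ only in the coordinate $|\gamma|$. Unless stated otherwise, we keep the same $g$.

{\bf Case 1:} $|\gamma|\notin R$. Then $C'=C$ and $\beta\notin R_L$, and we delete $\beta$.

{\bf Case 2:} $\gamma\in R$. As $\Theta$ is reduced, the successive images of $\beta$ along $\Theta$ are all positive. So slides transform $(\beta,\Theta)$ into $(\Theta,\gamma)$, and $(\gamma,G)$ is a gallery from $C'$ to $C_\circ$.

In the remaining cases $\delta:=-\gamma\in R$ and $C'(\delta)=C(\delta)+1$. We can write $\Theta=(\Theta_1,s_i,\Theta_2)$, where the products $t_1,t_2$ of $\Theta_1,\Theta_2$ satisfy $t_1^{-1}\beta=\alpha_i$ and $t_2^{-1}\alpha_i=\delta$. Note that $t_1t_2=s_\beta t$.

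{\bf Case 3:} $C'(\delta)\le-\half$. Choose a gallery $G'$ from $C'$ to $C_\circ$. By Lemma \ref{connect}, Yang--Baxter moves transform $G$ into $(\delta,G')$. Slides transform $(\beta,\Theta,\delta)$ into $(\Theta_1,\alpha_i,s_i,\alpha_i,\Theta_2)$, and we contract. If the outcome is $(s_i)$, the route ends with $(\Theta,G')$, as required. If it is $(\alpha_i)$, we slide this root back through $\Theta_2$. The route then ends with the string $(\Theta_1,\Theta_2)$ and the gallery $(\delta,G')$, which starts at $C$. We replace $g$ by $g\hr$. Its linear part is $(t_1t_2)^{-1}$, and $(g\hr a_{m-1})|_R=C$ by (\ref{bal}).

{\bf Case 4:} $C'(\delta)=\half$. All other coordinates of the chamber $C'$ are negative. Since $R$ contains the simple roots, $\delta$ must be a simple root $\alpha_j$. Let $C_j$ be the chamber whose $\alpha_j$-coordinate is $\half$ and whose other coordinates are $-\half$. Choose a gallery $G'$ from $C'$ to $C_j$; it does not contain $\alpha_j$. Append $(\alpha_j,s_j)$ to the route, transform $(G,\alpha_j)$ into $(\alpha_j,G')$ by Yang--Baxter moves, and slide and contract as in Case 3.

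The outcome $(s_i)$ is impossible. Otherwise the route would end with $(\Theta,G',s_j)$. Let $v$ be the direction before $\Theta$. Since $t\alpha_j=-\beta<0$, we have $\ell(vts_j)\ge\ell(v)-\ell(t)+1>\ell(vt)$. By the right-handed form of (\ref{lift}), $s_j$ remains a right ascent of the direction throughout $G'$. This contradicts admissibility at the last turn.

So the outcome is $(\alpha_i)$. After sliding it back, the route ends with $(\Theta_1,\Theta_2,\alpha_j,G',s_j)$. We transform $(\alpha_j,G')$ back into $(G,\alpha_j)$, remove $(\alpha_j,s_j)$, and replace $g$ by $g\hr$. The subset gained at most one element in the first end move, and lost one in the contraction.

For $m=0$, the string $\Theta$ must be empty, because the initial direction is $1$. So $g$ is the translation by some weight $-\nu$, and $G$ is a translate of a gallery from $C_\circ$ to $C_\circ+\nu$. In particular, $\nu$ is dominant. By Lemma \ref{connect}, Yang--Baxter moves transform $G$ into the subsequence of $\Gamma_\nu^*$ formed by its entries in $R$. We insert the other entries by (M1).

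(2) Let $X_L$ be the set of subsets which can be reached from $J$ by root operators, passing only through subsets of size less than $L$. By Theorem \ref{comm} and Proposition \ref{match}, the sequence of routes constructed above applies to every element of $X_L$, with the same bounds on sizes. It gives an injection of $X_L$ into $\A(\Gamma_\nu^*)\cong\B(\nu)$ which preserves $\varepsilon_p$, $\varphi_p$, and the arrows. If $\Gamma$ has fewer than $L$ entries, then $X_L$ is the whole component, and we are done.

In general, $X_L$ is closed under the $E_p$. So it contains an element $J_0$ on which no $E_p$ is defined. Fix $J_0$ and let $L$ grow. For each $L$, the element $J_0$ is mapped to the highest element $b_\nu$. Thus $\pr\nu{\alpha_p}=\varphi_p(J_0)$, and the graph $\B(\nu)$ does not depend on $L$. Taking $L$ large, we see that a word in the root operators is defined on $J_0$ exactly when it is defined on $b_\nu$. Likewise, two words agree on $J_0$ exactly when they agree on $b_\nu$. Hence the component is isomorphic to $\B(\nu)$.
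\end{proof}

\section{The Crystal Graph of an Arbitrary $\lambda$-Chain}\label{cryst}

\subsection{Restriction to a Levi subalgebra}
Let $\Gamma=\{\beta_i\}_{i\in I}$ be any $\lambda$-chain, let $J\in\A(\Gamma)$, and let $K\subseteq\{1,\ldots,r\}$. Factor each direction as $v_c=u_cy_c$, where $u_c\in W_K$ and $y_c$ is minimal in $W_Ky_c$. Recall that lengths add in this factorization, and that $y_c^{-1}\Phi_K^+\subseteq\Phi^+$.

We build a route $\Gamma_K(J)$ for $\Phi_K$ by treating each entry $\beta=\beta_i$ as follows, where $y:=y_{i^-}$ and $y':=y_{i^+}$.
\begin{itemize}
\item If $y\beta\in\Phi_K$, replace $\beta$ by the positive root $y\beta$. Here $y'=y$.
\item If $y\beta\notin\Phi_K$ and $i\notin J$, omit $\beta$.
\item If $y\beta\notin\Phi_K$ and $i\in J$, then $y'\ne y$ and $ys_\beta=ty'$ with $t\in W_K$. Replace $\beta$ by a reduced word for $t$, viewed as a string of turns. We call $i$ an {\em outer fold}.
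\end{itemize}

\begin{proposition}\label{restrict}
The admissible subsets of $\Gamma$ having the same function $c\mapsto y_c$ as $J$ form a union of $K$-components. Removing the outer folds gives an isomorphism from this union onto $\A(\Gamma_K(J))$. If $K$ has finite type, or if $|K|=2$, then $\Gamma_K(J)$ is geometric.
\end{proposition}

\begin{proof}
Consider an outer fold of $J$, with cover $uy\lessdot(ut)y'$. A reduced word for $uy$ is obtained by deleting one letter from the concatenation of reduced words for $ut$ and $y'$. The letter belongs to the second word, since $y\ne y'$. Hence $y's_\beta=t^{-1}y$ has length $\ell(y')-1$, that is, $\ell(y')=\ell(y)+\ell(t)+1$. For any $u_1\in W_K$, it follows that
\[\ell(u_1ys_\beta)-\ell(u_1y)=\ell(u_1t)-\ell(u_1)+\ell(t)+1 .\]
So $u_1y\lessdot u_1ys_\beta$ exactly when $\ell(u_1t)=\ell(u_1)-\ell(t)$, which is the admissibility condition for the string of turns. At an entry with $y\beta\in\Phi_K$, we have $u_1y\lessdot u_1ys_\beta$ exactly when $u_1\lessdot u_1s_{y\beta}$. This gives the bijection, under which the directions $u_cy_c$ become $u_c$.

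For $p\in K$, the roots $y_c^{-1}u_c^{-1}\alpha_p$ and $u_c^{-1}\alpha_p$ have the same sign, and the $p$-walls correspond. So the signatures agree. Left multiplication by $s_p$ does not change $y_c$. The first two assertions follow.

For a fixed minimal representative $y$, the entries of $\Gamma$ in $y^{-1}\Phi_K$, transformed by $y$, form a $y\lambda$-chain for $\Phi_K$. Its positions are the restrictions of $ya_c$ to $\Phi_K$. Under our assumption on $K$, this chain is geometric, by Proposition \ref{ranktwo}. At an outer fold, (\ref{bal}) gives
\[y'a_{i^+}=t^{-1}y\,s_\beta\hr_i\,a_{i^-},\]
which is a translate of $t^{-1}ya_{i^-}$ by a weight. Therefore the positions of $\Gamma_K(J)$ are the restrictions of $y_ca_c$ to $\Phi_K$, up to translations which change only at outer folds. Inside a string of turns, they are images of these under $W_K\ltimes\Lambda$. Condition (\ref{bal}) is invariant under translations, and the property of restricting to a chamber on every finite set is invariant under $W_K\ltimes\Lambda$. The final position is a translate of $o$. So $\Gamma_K(J)$ is geometric.
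\end{proof}

\subsection{The isomorphism theorem}

\begin{theorem}\label{main}
Let $\g$ be a symmetrizable Kac--Moody algebra, $\lambda$ a dominant weight, and $\Gamma$ any $\lambda$-chain. There is a unique isomorphism of colored graphs $\A(\Gamma)\to\B(\lambda)$, and it preserves weights.
\end{theorem}

\begin{proof}
By Proposition \ref{restrict} and Theorem \ref{rect}, the graph $\A(\Gamma)$ is $K$-normal for $|K|\le2$. By Proposition \ref{basic}, Lemma \ref{glue} applies to $\A(\Gamma)$ and $\B(\lambda)$.
\end{proof}

\begin{corollary}
Let $\Gamma$ and $\Gamma'$ be geometric $\lambda$-chains, let $J\in\A(\Gamma)$, and let $L\ge|J|$. The image of $J$ under the isomorphism $\A(\Gamma)\to\A(\Gamma')$ is computed by any finite sequence of Yang--Baxter moves relating the subsequences of $\Gamma$ and $\Gamma'$ with entries in $R_L$. Such a sequence exists.
\end{corollary}

\begin{proof}
Existence is Lemma \ref{connect}. Raising operators take $J$ to $\emptyset$ without increasing its size. They commute with the moves by Theorem \ref{comm}, and the moves fix $\emptyset$.
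\end{proof}

\begin{remark}
The proof of Theorem \ref{main} uses Section \ref{moves} and Theorem \ref{lex} only in rank at most two, where every generalized Cartan matrix is symmetrizable. Applying Lemma \ref{glue} to two chains, we see that $\A(\Gamma)$ is independent of $\Gamma$ for nonsymmetrizable matrices as well.
\end{remark}

\section{Lusztig's Involutions}\label{lusztig}

\subsection{Reversing closed chains}\label{closed}
In this subsection the root system is finite, and $L$ is large. We modify the reversal of \cite[Section 5]{Le} so that it applies to every chain and needs no keys.

Fix a reduced word $\Theta_\circ=(s_{i_1},\ldots,s_{i_l})$ for $w_\circ$, and let $\Omega$ be the sequence of the roots $s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$, for $j=1,\ldots,l$. Let $\Delta$ be a $\nu$-chain. We apply the end moves for $i_1,\ldots,i_l$, and slide the new roots to the left of the turns. This transforms $\Delta$ into $(\Delta,\Omega,\Theta_\circ)$. The admissible subsets of this route are those of $(\Delta,\Omega)$ with final direction $w_\circ$. Thus each $J\in\A(\Delta)$ has a unique {\em closure} $\overline J$, obtained by adding entries of $\Omega$ so that its Bruhat chain reaches $w_\circ$. By Theorem \ref{comm}, closure is an isomorphism.

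Let $(\Delta,\Omega)^{\rm rev}$ be the sequence $(\Delta,\Omega)$ read backwards, and let $\overline J^{\,\rm rev}$ consist of the same entries as $\overline J$. The sequence $(\Delta,\Omega)$ is a gallery from $C_\circ$ to $\nu-C_\circ$. Applying $x\mapsto\nu-x$, we see that $(\Delta,\Omega)^{\rm rev}$ is another such gallery. By Lemma \ref{connect}, Yang--Baxter moves take it to $(\Delta,\Omega)$.

\begin{proposition}\label{evac}
The subset $\overline J^{\,\rm rev}$ is admissible, with final direction $w_\circ$. So the Yang--Baxter moves take it to the closure of some $J^*\in\A(\Delta)$. The map $J\mapsto J^*$ is Lusztig's involution of $\A(\Delta)\cong\B(\nu)$.
\end{proposition}

\begin{proof}
If $\overline J$ has direction $v$ at a cut, then $\overline J^{\,\rm rev}$ has direction $w_\circ v$ at the mirror image of this cut. This proves the first assertion. It also shows that $p$-walls correspond to $p^*$-walls, and that corresponding cuts have opposite signs.

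With $\Theta_\circ$ appended, the $p$-signature of $\overline J$ is $-\,\Sigma\,+$, where $\Sigma$ lists the signs of the runs of $(\Delta,\Omega)$. The last $+$ cancels with the last letter of $\Sigma$. The $p^*$-signature of $\overline J^{\,\rm rev}$, again with $\Theta_\circ$ appended, is obtained by reversing this word and changing all its signs. This operation preserves the cancelled pairs, and takes the last remaining $+$ to the first remaining $-$. Since $w_\circ s_p=s_{p^*}w_\circ$, reversal turns $F_p$ into $E_{p^*}$. By Theorem \ref{comm}, the bijection $J\mapsto J^*$ satisfies (\ref{eta}).
\end{proof}

\subsection{The involution of a Levi subalgebra}

\begin{theorem}\label{invol}
Let $\Gamma$ be any $\lambda$-chain of a symmetrizable Kac--Moody algebra, and let $K$ have finite type. Under the isomorphism $\A(\Gamma)\cong\B(\lambda)$, the subset $\eta_K(J)$ is obtained from $J$ as follows.
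\begin{enumerate}
\item {\rm RESTRICT:} pass to the finite route $\Gamma_K(J)$.
\item {\rm RECTIFY:} transform it into a $\nu$-chain for $\Phi_K$ as in Theorem {\rm\ref{rect}}, with $L$ larger than its number of entries, and record the sequence of routes.
\item {\rm EVACUATE:} apply the map of Proposition {\rm\ref{evac}}.
\item {\rm RETURN:} run through the recorded routes backwards, taking the matching subset at each step, and restore the outer folds of $J$.
\end{enumerate}
In particular, the result does not depend on any of the choices made.
\end{theorem}

\begin{proof}
By Proposition \ref{restrict} and Theorem \ref{rect}, the first two steps define an isomorphism from the $K$-component of $J$ onto the graph $\B_K(\nu)$ of the $\nu$-chain. The fourth step is its inverse. By Proposition \ref{evac}, the composite is a bijection of the component satisfying (\ref{eta}). By Theorem \ref{main} and the uniqueness of such a bijection, it is $\eta_K$.
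\end{proof}

\begin{example}
In type $A_2$, let $\theta=\alpha_1+\alpha_2$ and $\lambda=2\theta$. Take
\[\Gamma=(\alpha_1,\theta,\alpha_2,\theta,\alpha_1,\theta,\alpha_2,\theta),\]
indexed by $1,\ldots,8$.

First let $K=\{1,2\}$ and $J=\{5,7\}$. With $\Omega=(\alpha_1,\theta,\alpha_2)$, we get $\overline J=\{5,7,9\}$ and $\overline J^{\,\rm rev}=\{3,5,7\}$. The Yang--Baxter moves on the entries $1$--$3$, $5$--$7$, and $9$--$11$ give $J^*=\{1,6,7\}$. This agrees with the example in \cite[Section 5]{Le}.

Now let $K=\{1\}$ and $J=\{5,6\}$. The entry $6$ is an outer fold, with $t=s_1$ and $y'=s_2s_1$. Since $y'\alpha_2=\alpha_1$, the route $\Gamma_K(J)$ comes from the entries $1,5,6,7$. The last three steps are
\[(\alpha_1,\underline{\alpha_1},s_1,\alpha_1)\ \longrightarrow\ (\alpha_1,\alpha_1)\ \longrightarrow\ (\underline{\alpha_1},\alpha_1)\ \longrightarrow\ (\underline{\alpha_1},\alpha_1,s_1,\underline{\alpha_1}).\]
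Hence $\eta_K(\{5,6\})=\{1,6,7\}$. Indeed, the $1$-string through $J$ is $\{5,6\}\to\{5,6,7\}\to\{1,6,7\}$.
\end{example}

\section{Other Applications}\label{appl}

The first two corollaries were known for finite root systems \cite{LP,Le}, and for the lexicographic chain \cite{LS}. Recall from \cite{Ka1} that the Demazure crystals are given by $\B_1(\lambda)=\{b_\lambda\}$ and $\B_u(\lambda)=\bigcup_{n\ge0}F_p^n\,\B_{s_pu}(\lambda)$ for $s_pu<u$. The character of $\B_u(\lambda)$ is $D_u(e^\lambda)$, where $D_u$ is the Demazure operator.

\begin{corollary}\label{dem}
For any $\lambda$-chain, the isomorphism in Theorem {\rm\ref{main}} maps $\{J\mid w(J)\le u\}$ onto $\B_u(\lambda)$.
\end{corollary}

\begin{proof}
Let $s_pu<u$. By the lifting property, $w\le u$ exactly when $\min(w,s_pw)\le s_pu$. So, by Proposition \ref{basic}, the sets $\{J\mid w(J)\le u\}$ satisfy the same recursion as the Demazure crystals.
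\end{proof}

Let $[L^\lambda]$ and $[\mathcal O_u]$ be the line bundle and Schubert classes in the equivariant $K$-theory of the thick flag manifold, with the conventions of \cite{LS}. We extend the notation $w(J)$ and $\mu(J)$ to all finite subsets $J$ of $I$.

\begin{corollary}
For any $\lambda$-chain $\{\beta_i\}_{i\in I}$ and any $u\in W$, we have
\[[L^\lambda]\,[\mathcal O_u]=\sum_Je^{u\mu(J)}\,[\mathcal O_{uw(J)}],\]
where $J=\{j_1<\cdots<j_s\}$ ranges over the subsets with $u\lessdot us_{\beta_{j_1}}\lessdot\cdots\lessdot us_{\beta_{j_1}}\cdots s_{\beta_{j_s}}$.
\end{corollary}

\begin{proof}
Define operators $T_u$ by $D_w=\sum_{u\le w}T_u$. By \cite[Lemma 2.1]{LS}, the coefficient $b_u^w$ of $[\mathcal O_w]$ on the left is determined by the operator identity $T_w\,e^\lambda=\sum_ub_u^w\,T_u$. Let $c_u^w$ be the coefficient on the right.

By Corollary \ref{dem}, the admissible subsets of any $\nu$-chain with final direction $u$ have character $T_u(e^\nu)$. A $\nu$-chain followed by our chain is a $(\nu+\lambda)$-chain. If its admissible subset has the two parts $J_1$ and $J$, then its weight is $\mu(J_1)+w(J_1)\mu(J)$. Hence $T_w(e^{\nu+\lambda})=\sum_uc_u^w\,T_u(e^\nu)$, and $\sum_u(b_u^w-c_u^w)T_u$ annihilates $e^\nu$ for all dominant $\nu$. The maps $\nu\mapsto e^{x\nu}$, for $x\in W$, are distinct characters of the monoid of dominant weights, so they are linearly independent over the fraction field of $\Z[\Lambda]$. Over this field, the $T_u$ are related to the elements of $W$ by an invertible triangular matrix. So $b_u^w=c_u^w$.
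\end{proof}

Finally, rectification gives a product of admissible subsets, analogous to the product of Young tableaux. We use the tensor product convention in which signatures are concatenated and pairs $-+$ cancel.

\begin{corollary}
Let $\Phi$ be finite, let $\Gamma$ be a $\lambda$-chain, and let $\Gamma'$ be a $\lambda'$-chain. Then $(\Gamma,\Omega,\Theta_\circ,\Gamma')$ is a geometric route, and $J\otimes J'\mapsto\overline J\cup J'$ identifies $\A(\Gamma)\otimes\A(\Gamma')$ with its graph. So the moves in Theorem {\rm\ref{rect}} compute the isomorphism from each component of the tensor product onto a highest weight crystal.
\end{corollary}

\begin{proof}
The position after $\Theta_\circ$ is $o+w_\circ\lambda$. All positions are alcoves, and each root entry joins two adjacent ones, so the route is geometric. Admissibility forces the directions before and after $\Theta_\circ$ to be $w_\circ$ and $1$, so the map is a bijection. The signature of $\overline J\cup J'$ is the concatenation of those of $\overline J$ and $J'$, with the initial pair $-+$ of the latter removed. The only run which meets both parts is cancelled. Since closure is an isomorphism, this is the tensor product rule.
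\end{proof}

\begin{thebibliography}{99}

\bibitem{ATT} O.~Azenhas, M.~Tarighat Feller, and J.~Torres. Symplectic cacti, virtualization and Berenstein--Kirillov groups. {\tt arXiv:2207.08446}.

\bibitem{B+} G.~Barkley, C.~Defant, P.~Hersh, J.~McCammond, T.~McConville, and D.~E. Speyer. Extended weak order in all rank three Coxeter groups. {\tt arXiv:2610.38849}.

\bibitem{BS} G.~Barkley and D.~E. Speyer. Combinatorial descriptions of biclosed sets in affine type. {\tt arXiv:2207.05998}.

\bibitem{BSS} G.~Benkart, F.~Sottile, and J.~Stroomer. Tableau switching: algorithms and applications. {\em J. Combin. Theory Ser. A}, 76:11--43, 1996.

\bibitem{BB} A.~Bj\"orner and F.~Brenti. {\em Combinatorics of Coxeter Groups}. Springer, New York, 2005.

\bibitem{De} P.~Deligne. Les immeubles des groupes de tresses g\'en\'eralis\'es. {\em Invent. Math.}, 17:273--302, 1972.

\bibitem{Dy1} M.~J. Dyer. On the ``Bruhat graph'' of a Coxeter system. {\em Compositio Math.}, 78:185--191, 1991.

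\bibitem{Dy2} M.~J. Dyer. Hecke algebras and shellings of Bruhat intervals. {\em Compositio Math.}, 89:91--115, 1993.

\bibitem{GL} S.~Gaussent and P.~Littelmann. LS galleries, the path model, and MV cycles. {\em Duke Math. J.}, 127:35--88, 2005.

\bibitem{Ha} M.~Haiman. Dual equivalence with applications, including a conjecture of Proctor. {\em Discrete Math.}, 99:79--113, 1992.

\bibitem{HKRW} I.~Halacheva, J.~Kamnitzer, L.~Rybnikov, and A.~Weekes. Crystals and monodromy of Bethe vectors. {\em Duke Math. J.}, 169:2337--2419, 2020.

\bibitem{KMN} S.-J. Kang, M.~Kashiwara, K.~C. Misra, T.~Miwa, T.~Nakashima, and A.~Nakayashiki. Affine crystals and vertex models. {\em Internat. J. Modern Phys. A}, 7, Suppl.\ 1A:449--484, 1992.

\bibitem{Ka1} M.~Kashiwara. The crystal base and Littelmann's refined Demazure character formula. {\em Duke Math. J.}, 71:839--858, 1993.

\bibitem{Ka2} M.~Kashiwara. On crystal bases. In {\em Representations of Groups (Banff, 1994)}, CMS Conf. Proc. 16, pages 155--197. Amer. Math. Soc., 1995.

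\bibitem{KLN} T.~Kouno, C.~Lenart, and S.~Naito. New structure on the quantum alcove model with applications to representation theory and Schubert calculus. {\tt arXiv:2105.02546}.

\bibitem{vL} M.~A.~A. van Leeuwen. An analogue of jeu de taquin for Littelmann's crystal paths. {\em S\'em. Lothar. Combin.}, 41, Art. B41b, 1998.

\bibitem{Le} C.~Lenart. On the combinatorics of crystal graphs, I. Lusztig's involution. {\em Adv. Math.}, 211:204--243, 2007. {\tt arXiv:math/0509200}.

\bibitem{LL} C.~Lenart and A.~Lubovsky. A uniform realization of the combinatorial $R$-matrix. {\tt arXiv:1503.01765}.

\bibitem{LP} C.~Lenart and A.~Postnikov. Affine Weyl groups in $K$-theory and representation theory. {\em Int. Math. Res. Not.}, 2007. {\tt arXiv:math/0309207}.

\bibitem{LP1} C.~Lenart and A.~Postnikov. A combinatorial model for crystals of Kac--Moody algebras. {\em Trans. Amer. Math. Soc.}, 360:4349--4381, 2008. {\tt arXiv:math/0502147}.

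\bibitem{LS} C.~Lenart and M.~Shimozono. Equivariant $K$-Chevalley rules for Kac--Moody flag manifolds. {\em Amer. J. Math.}, 136:1175--1213, 2014. {\tt arXiv:1203.3237}.

\bibitem{Li} P.~Littelmann. Paths and root operators in representation theory. {\em Ann. of Math. (2)}, 142:499--525, 1995.

\bibitem{Lu} G.~Lusztig. {\em Introduction to Quantum Groups}. Birkh\"auser, Boston, 1993.

\bibitem{Ra} A.~Ram. Alcove walks, Hecke algebras, spherical functions, crystals and column strict tableaux. {\em Pure Appl. Math. Q.}, 2:963--1013, 2006.

\bibitem{Sa} M.~Salvetti. Topology of the complement of real hyperplanes in $\mathbb C^N$. {\em Invent. Math.}, 88:603--618, 1987.

\bibitem{To} J.~Torres. The virtual cactus group and Littelmann paths. {\tt arXiv:2302.11560}.

\bibitem{Wa} W.~Wang. Alcove walks, crystal structure and a Levi branching rule. {\tt arXiv:2610.41929}.

\end{thebibliography}
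\end{document}
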